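# Four edges per vertex: a short proof for one-pass weighted matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein, Levin, Mestre and Segev gave a deterministic one-pass semi-streaming $(4.9108+\varepsilon)$-approximation for maximum weight matching. We prove their theorem, with ratio $14/3$, in three short paragraphs. Each vertex keeps four edges, and a new edge is accepted if it outweighs everything kept at its two ends. There are no weight classes or reduced weights, and the space bound holds by construction. With more edges per vertex, the same proof gives the optimal ratio $2+\varepsilon$. We also give a short proof of their lower bound for preemptive algorithms, in its sharp form.

## 1. Introduction

The edges of a graph on $n$ vertices arrive in arbitrary order, each with a weight $w(e)\ge 0$. Write $w(F)$ for the total weight of a set $F$ of edges, and $\mathrm{OPT}$ for the maximum weight of a matching. A *one-pass semi-streaming $c$-approximation* reads the edges once, uses $O(n\operatorname{polylog} n)$ bits, and returns a matching $M$ with $\mathrm{OPT}\le c\,w(M)$. As usual, a vertex name or a weight fits in a word of $\operatorname{polylog} n$ bits, and words are added and compared in constant time.

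The main theorem of Epstein, Levin, Mestre and Segev [4] is the following.

> For every fixed $\varepsilon>0$ there is a deterministic one-pass semi-streaming $(4.9108+\varepsilon)$-approximation. It takes constant time per edge and $O(n)$ time at the end of the stream.

Their second result is that no deterministic preemptive online algorithm has competitive ratio below approximately $4.967$.

### Previous results

Before [4], the ratios $6$, $5.828$ and $5.585$ were obtained by Feigenbaum et al. [5], McGregor [9] and Zelke [11]. Afterwards, Crouch and Stubbs [3] obtained $4+\varepsilon$, and Paz and Schwartzman [10] obtained $2+\varepsilon$. Ghaffari and Wajc [7] simplified the analysis of [10] and reduced the storage to $O(n)$ edges. Assadi, Jiang and Xiang [1] recently showed that no constant ratio below $2$ is possible, even without weights.

For preemptive algorithms, Badanidiyuru Varadaraja [2] raised the lower bound to $3+2\sqrt2\approx5.828$, which matches [9].

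The simplest earlier proof of the main theorem that we know is that of Ghaffari and Wajc.

### What is new

We give a new algorithm that has a simpler proof.

**Theorem 1.** *There is a deterministic one-pass $14/3$-approximation that stores at most $4n$ edges in $O(n)$ words. It takes constant time per edge and $O(n)$ time at the end of the stream.*

Since $14/3<4.9108$, this implies the main theorem of [4], including both time bounds.

Section 2 proves Theorem 1, and Section 3 compares the proof with earlier ones. Section 4 obtains $2+\varepsilon$ by the same argument. Section 5 proves the preemptive lower bound $3+2\sqrt2$, using the adversary of [2] with a shorter analysis. The contribution lies in the algorithm and the proofs, and we claim no improvement on the best known ratios. No outside result is used.

## 2. Proof of the main theorem

Each vertex $v$ has four *slots*. A slot holds one edge or is empty. All slots start empty, and an empty slot has weight $0$. Let $y(v)$ be the total weight currently in the slots of $v$.

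> **When $e=uv$ arrives:** if $w(e)>y(u)+y(v)$, *accept* $e$ by writing it over a lightest slot of $u$ and over a lightest slot of $v$. Otherwise reject it.
>
> **At the end:** let $H$ be the set of edges that are still in at least one slot. Go through $H$ from newest to oldest, and add an edge to $M$ whenever both of its ends are unmatched.

**The ratio.** The lightest of four slots holds at most a quarter of their total weight. So when $e$ is accepted, the slot it overwrites at an end $v$ weighs at most $y(v)/4\le w(e)/4$. Therefore

$$
\text{accepting } e \text{ raises } y \text{ by at least } \tfrac34\,w(e) \text{ at each end of } e. \tag{1}
$$

In particular, no value $y(v)$ ever decreases.

Just after an edge $uv$ is processed, we have $w(uv)\le y(u)+y(v)$. This holds by the test if the edge was rejected, and by (1) if it was accepted. It therefore still holds at the end. Sum it over an optimal matching. Since each edge of $H$ occupies at most two slots,

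$$
\mathrm{OPT}\le\sum_v y(v)\le 2\,w(H). \tag{2}
$$

Now let $e=uv\in M$. When $e$ arrived, $y(u)+y(v)$ was less than $w(e)$. By (1), each earlier accepted edge that touches $e$ had raised this sum by at least $3/4$ of its own weight. So those edges weigh at most $\frac43w(e)$ in total. Every edge of $H$ is in $M$ or touches a later edge of $M$. Hence

$$
w(H)\le \left(1+\tfrac43\right)w(M). \tag{3}
$$

Together, (2) and (3) give $\mathrm{OPT}\le\frac{14}{3}w(M)$.

**Time and space.** There are $4n$ slots, and an arriving edge inspects eight of them. Keep all slots in one doubly linked list, and move a slot to the front whenever it is written. The final step is then a single scan of this list. Meeting the same edge twice in the scan is harmless. ∎

## 3. Comparison with earlier proofs

The proof in [4] discards very light edges, splits the others into geometric weight classes, and charges across classes. It then shifts the class boundaries at random, integrates over the shift, and derandomizes by running several copies. The proof in [3] avoids the random shift. It still needs weight classes and a cutoff for light edges, and it stores a matching for each of logarithmically many classes.

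The algorithm analysed by Ghaffari and Wajc [7] gives each accepted edge a *reduced weight*, adds this amount to potentials at both ends, and pushes the edge on a stack. Their proof has five steps.

1. The potentials bound $\mathrm{OPT}$.
2. The greedy matching, taken in reverse order, pays for the reduced weights in the stack.
3. The potentials grow geometrically. This bounds the stack by $O(n\log W)$ edges for fixed $\varepsilon$, where $W$ is the ratio of the largest weight to the smallest.
4. To reach $O(n)$ edges, and hence $O(n)$ final time, old edges are evicted through queues at the vertices. An evicted edge has much smaller reduced weight than the edge that evicts it.
5. The evicting edge may itself be evicted. The losses are summed over the resulting trees of evictions and worked back into step 2.

Our inequalities (2) and (3) play the roles of steps 1 and 2, but use only the original weights. Steps 3–5 disappear, and the only other ingredient is the averaging observation (1).

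The reason is that a potential in [7, 10] records the whole history of a vertex. When an edge is forgotten, its contribution remains in the potential and must be charged to some surviving edge. Our $y(v)$ counts only edges that are in memory. Thus (2) compares $\mathrm{OPT}$ directly with the stored edges, and there is no loss to account for.

**Credit for the ingredients.** The reverse greedy step comes from the local-ratio algorithm of [10]. Bounding $\mathrm{OPT}$ by vertex values is weak duality, used as in [7]. Comparing a new edge with its stored neighbours goes back to [5], where the stored edges form a matching. Pricing a vertex by the average of the heaviest weights it retains appears in the work of Feldman et al. [6] on ad allocation. Huang and Sellier [8] send an edge to the lightest of several queues at each end, in a reduced-weight algorithm for $b$-matching.

## 4. The same proof gives $2+\varepsilon$

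**Theorem 2.** *For every fixed integer $r\ge1$ there is a deterministic one-pass $(2+4/r)$-approximation that stores at most $r(r+1)n$ edges. It takes constant time per edge and $O(n)$ time at the end of the stream.*

**Proof.** Give each vertex $r(r+1)$ slots, and process an edge $e=uv$ as follows.

> **While** $r\,w(e)>y(u)+y(v)$, accept a new copy of $e$ by writing it over a lightest slot of $u$ and over a lightest slot of $v$.

Treat the copies as distinct parallel edges, ordered by time of acceptance. Define $H$ and $M$ as before.

A slot overwritten at $v$ weighs at most $\frac{y(v)}{r(r+1)}\le\frac{w(e)}{r+1}$. So each copy raises $y$ by at least $\frac{r}{r+1}w(e)$ at each end. In particular it raises $y(u)+y(v)$ by at least $w(e)$, and the loop runs at most $r$ times. The resource bounds follow as in Section 2.

When the loop ends, and ever after, $r\,w(uv)\le y(u)+y(v)$. Hence

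$$
r\cdot\mathrm{OPT}\le\sum_v y(v)\le 2\,w(H).
$$

Just before a copy $e=uv$ in $M$ was accepted, $y(u)+y(v)$ was less than $r\,w(e)$. Each earlier copy touching $e$, including any parallel to $e$, had raised this sum by at least $\frac r{r+1}$ of its own weight. So those copies weigh at most $(r+1)w(e)$ in total. As in (3),

$$
w(H)\le (r+2)\,w(M).
$$

Thus $\mathrm{OPT}\le(2+4/r)\,w(M)$. ∎

Taking $r=\lceil4/\varepsilon\rceil$ gives ratio $2+\varepsilon$ with $O(n/\varepsilon^2)$ stored edges. The algorithm of [7] has a better dependence on $\varepsilon$: it stores $O(n\varepsilon^{-1}\log(1/\varepsilon))$ edges, and its time per edge does not depend on $\varepsilon$.

## 5. The lower bound for preemptive algorithms

A *preemptive online* algorithm holds a matching at all times. After an edge arrives, the new matching must be a subset of the old matching together with that edge. As in [4], the size of the graph is not known in advance. The algorithm is *$c$-competitive* if its matching has weight at least $\mathrm{OPT}/c$ on every finite input, and hence after every arrival.

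**Theorem 3** (first proved in [2]). *No deterministic preemptive online algorithm is $c$-competitive with $c<3+2\sqrt2$.*

This contains the second result of [4]. The argument in [2] raises weights in additive steps and passes to a limit. It then turns a system of inequalities into an exact recurrence and appeals to its complex characteristic roots. We use multiplicative steps, which need no limit, and finish with the AM–GM inequality.

**Proof.** Suppose such an algorithm exists. Then $c\ge1$. Choose $q>1$ with $C:=cq<3+2\sqrt2$.

We present edges in rounds. After round $i$, the algorithm holds a single edge $e_i$, and the graph contains a matching $N_i$ that covers neither end of $e_i$. Put $S_i=w(N_i)$. Round $0$ presents one edge $e_0$ of weight $1$, which the algorithm must take. Set $N_0=\emptyset$.

For round $i+1$, write $e_i=uv$ and fix $t$ with $0<t<w(e_i)/c$. For each of the weights $t,qt,q^2t,\dots$ in turn, present an edge of that weight from $u$ to a new vertex, and then one from $v$ to another new vertex. End the round as soon as the algorithm changes its matching. It must do so, because the weights eventually exceed $c\,w(e_i)$.

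The last edge presented meets $e_i$, and a competitive algorithm cannot hold the empty matching. So the algorithm now holds that edge alone. Call it $e_{i+1}$. By competitiveness, its weight is at least $w(e_i)/c>t$. Hence $w(e_{i+1})=qz$, where the preceding pair of edges $ua,vb$ had weight $z$ and were both rejected.

Just after those two rejections, the algorithm held only $e_i$, while $N_i\cup\{ua,vb\}$ was a matching. Therefore

$$
S_i+2z\le c\,w(e_i). \tag{4}
$$

One of $ua,vb$ is disjoint from $e_{i+1}$. Add it to $N_i$ to obtain $N_{i+1}$. This completes the round, with

$$
z=S_{i+1}-S_i>0\qquad\text{and}\qquad w(e_{i+1})=q\,(S_{i+1}-S_i).
$$

For $i\ge1$, inequality (4) now reads $S_i+2(S_{i+1}-S_i)\le C(S_i-S_{i-1})$. Rearranging and applying AM–GM gives

$$
(C+1)S_i\ \ge\ 2S_{i+1}+CS_{i-1}\ \ge\ \sqrt{8C\,S_{i+1}S_{i-1}}.
$$

So for $i\ge2$,

$$
\frac{S_{i+1}}{S_i}\ \le\ \frac{(C+1)^2}{8C}\cdot\frac{S_i}{S_{i-1}}.
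$$

Since $1<C<3+2\sqrt2$, we have $(C+1)^2<8C$. Thus the ratios $S_{i+1}/S_i$ tend to $0$. This is impossible, because $S_i$ is increasing. ∎

## References

[1] S. Assadi, M. Jiang and M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.

[2] A. Badanidiyuru Varadaraja. Buyback problem: Approximate matroid intersection with cancellation costs. ICALP 2011. arXiv:1009.5037.

[3] M. Crouch and D. M. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. APPROX/RANDOM 2014, 96–104.

[4] L. Epstein, A. Levin, J. Mestre and D. Segev. Improved approximation guarantees for weighted matching in the semi-streaming model. *SIAM J. Discrete Math.* 25, 2011. arXiv:0907.0305.

[5] J. Feigenbaum, S. Kannan, A. McGregor, S. Suri and J. Zhang. On graph problems in a semi-streaming model. *Theoret. Comput. Sci.* 348, 2005.

[6] J. Feldman, N. Korula, V. Mirrokni, S. Muthukrishnan and M. Pál. Online ad assignment with free disposal. WINE 2009.

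[7] M. Ghaffari and D. Wajc. Simplified and space-optimal semi-streaming $(2+\varepsilon)$-approximate matching. SOSA 2019. arXiv:1701.03730.

[8] C.-C. Huang and F. Sellier. Semi-streaming algorithms for submodular function maximization under $b$-matching, matroid, and matchoid constraints. arXiv:2107.13071. Preliminary version in APPROX/RANDOM 2021.

[9] A. McGregor. Finding graph matchings in data streams. APPROX/RANDOM 2005.

[10] A. Paz and G. Schwartzman. A $(2+\varepsilon)$-approximation for maximum weight matching in the semi-streaming model. SODA 2017. arXiv:1702.04536.

[11] M. Zelke. Weighted matching in the semi-streaming model. STACS 2008, 669–680. arXiv:0709.3384.
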